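\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poseven}{\mathrm{PosEven}}
\newcommand{\posodd}{\mathrm{PosOdd}}
\newcommand{\limsupodd}{\mathrm{LimsupOdd}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rn}{\mathit{rn}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\rej}{\mathsf{rej}}

\title{Parity Games: A Halving Argument for Lehtinen's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
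Lehtinen's algorithm (2018) solves a parity game with $n$ nodes using an automaton with $1+\floor{\log_2 n}$ registers.
Parys (2019) proved that Even can operate this automaton so that no odd priority is emitted $n$ times without a higher priority in between, which gives running time $n^{O(\log n)}$.

We give a short proof of this theorem, with the same automaton and the same bound.
The proof does not decompose the game graph.
All registers follow one rule, under which the values seen in a register are maxima of intervals of the values seen in the register below it.
Passing to these maxima halves the length of the longest chain of consecutive infixes with odd maximum, and in the play itself this length is below $n$.
The rule looks only at priorities, so a single transition strategy serves all games with $n$ nodes.
Parys expected such a strategy to exist, but to require a harder proof.
\end{abstract}

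\section{Introduction}

Parity games are the combinatorial core of model checking for the modal $\mu$-calculus and of emptiness testing for automata on infinite trees.
The first quasi-polynomial algorithm for them was found by Calude, Jain, Khoussainov, Li, and Stephan~\cite{calude}.
Others followed, among them those of Jurdzi\'nski and Lazi\'c~\cite{JL} and of Lehtinen~\cite{Lehtinen}.\footnote{%
Polynomial-time algorithms have been reported very recently; see the account in~\cite{JC}.
We do not use them: our subject is the behavior of one particular automaton.}
Boja\'nczyk and Czerwi\'nski~\cite{toolbox} and Czerwi\'nski et al.~\cite{lower-bound} recast these three algorithms as constructions of automata that separate plays won positionally by Even from plays won by Odd.

In Lehtinen's case the automaton, called $\Rr_{n,d}$, stores priorities in $1+\floor{\log_2 n}$ registers, and it chooses nondeterministically which register to reset.
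To use it in a game, Even has to make these choices while the play is still unfolding.
Parys~\cite{Parys} isolated the required property, calling it \emph{suitability for parity games} (SFPG).
His main theorem says that $\Rr_{n,d}$ has this property, and that Even can even avoid emitting any odd priority $n$ times without a higher priority in between.
This bound turns $\Rr_{n,d}$ into a safety automaton, and lowers the running time from $n^{O(\log d\cdot\log n)}$ to $n^{O(\log n)}$, where $d$ is the number of priorities.

The correctness proofs that we know all proceed by induction on a decomposition of the game.
Parys, building on Lehtinen's argument, uses a tree of strongly connected components.
His induction carries four conclusions and an assumption tying the register contents to the position in the tree, and it distinguishes four kinds of transitions.
Lehtinen and Boker~\cite{LB} obtain a shorter proof of the logarithmic bound on the number of registers by changing the reset operation.
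Daviaud, Jurdzi\'nski, and Thejaswini~\cite{strahler} use that modified operation as well, and their induction follows an attractor decomposition.
Both of these proofs strengthen the claim to the existence of so-called defensive strategies, which protect the top register while the play is in a subgame.

Our main contribution is a proof of Parys's theorem, for the original reset operation, that needs no decomposition and no auxiliary kind of strategy.
The game graph is used once, in a pigeonhole argument showing that a play cannot contain $n$ consecutive infixes each having an odd maximum.
The rest consists of two short lemmas.
One describes an operation on sequences of numbers that halves the length of such chains of infixes.
The other says that the registers perform this operation, each on the values of the previous one.
After $\floor{\log_2 n}$ halvings no odd number is left.

As a second contribution, the strategy that we obtain is independent of the game graph and reads only priorities.
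The existence of such a strategy is conjectured in the closing remark of~\cite{Parys}.
See Colcombet et al.~\cite{CFGO} for a comparison of SFPG with the related notion of good-for-small-games automata.

Several ingredients are borrowed.
Chains of infixes, the pigeonhole bound on their length, and the idea that the $k$-th memory cell accounts for a chain of length about $2^k$ come from Calude et al.~\cite{calude}.
Up to exchanging the parities, our chains are the even factorizations of Gimbert and Ibsen-Jensen~\cite{GIJ}.
A different halving argument on words, which counts nodes, is used by Jurdzi\'nski and Lazi\'c~\cite{JL}.
The argument that $\Rr_{n,d}$ rejects plays won by Odd, and the passage from $\Rr_{n,d}$ to an algorithm, are routine and follow~\cite{Lehtinen,Parys}; we include them to keep the paper self-contained.
To our knowledge, the new parts are the strategy in Section~\ref{sec:registers} and the two lemmas that analyze it.

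Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:product} recalls SFPG separators.
The main theorem is stated and proved in Section~\ref{sec:registers}.
Section~\ref{sec:safety} derives the running time.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Parity Games.}
Let $\Sigma_{n,d}=\{1,\dots,n\}\times\{1,\dots,d\}\times\{1,\dots,n\}$, where $d$ is even.
A \emph{game graph} with $n$ nodes and priorities up to $d$ has nodes $V=\{1,\dots,n\}$, each owned by Even or by Odd, a starting node, and edges $E\subseteq\Sigma_{n,d}$.
The edge $(u,p,v)$ leads from $u$ to $v$ and has \emph{priority} $p$.
Every node has an outgoing edge.
Beginning in the starting node, the owner of the current node repeatedly picks an outgoing edge.
The resulting infinite word over $\Sigma_{n,d}$ is a \emph{play}.
Even wins it if the largest priority occurring infinitely often is even, and Odd wins otherwise.

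A \emph{positional strategy} of a player fixes one outgoing edge in each of this player's nodes.
It is \emph{winning} if the player wins all plays consistent with it.
By positional determinacy~\cite{EJ,Mostowski}, in every game graph exactly one player has a positional winning strategy.
This is the only external result on parity games that we use, and only in Section~\ref{sec:product}.

We write $\poseven_{n,d}$ for the set of plays consistent with a positional winning strategy of Even in some game graph with $n$ nodes and priorities up to $d$, and we define $\posodd_{n,d}$ symmetrically.
The set $\limsupodd_{n,d}\supseteq\posodd_{n,d}$ consists of all infinite words over $\Sigma_{n,d}$ whose largest priority occurring infinitely often is odd.

\paragraph{Parity and Safety Automata.}
A \emph{parity automaton} over $\Sigma_{n,d}$ has a finite set $Q$ of states, an initial state, and finitely many transitions $(s,e,p,s')$.
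Such a transition goes from $s$ to $s'$, \emph{reads} the letter $e$, and \emph{emits} the priority $p\geq1$.
Every letter can be read from every state.
A \emph{run} is an infinite path of transitions from the initial state.
It is \emph{accepting} if the largest priority that it emits infinitely often is even.
A word is accepted if some accepting run reads it.
The \emph{safety automata} that we need are parity automata that emit $2$ until they enter a rejecting sink state, and emit $1$ from then on.

\section{Product Games and SFPG Separators}\label{sec:product}

The material of this section is from~\cite{Parys}.
In the \emph{product} $G\times\Aa$ of a game graph and an automaton, the players move in $G$, and after each move Even picks a transition of $\Aa$ that reads the edge just taken.
Even wins if the resulting run is accepting.
This is a parity game with nodes $(V\cup E)\times Q$, in which moves of $G$ have priority $1$ and moves of $\Aa$ have the emitted priority.

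\begin{definition}
A \emph{transition strategy} for $\Aa$ is a function that, given the word read so far, the current state $s$, and the next letter $e$, returns a transition from $s$ reading $e$.
It is \emph{winning} for a set of words if on each of these words it produces an accepting run.
\end{definition}

\begin{definition}
An automaton $\Aa$ over $\Sigma_{n,d}$ is a \emph{PG separator} if it accepts every word in $\poseven_{n,d}$ and no word in $\posodd_{n,d}$.
The separator is \emph{strong} if it accepts no word in $\limsupodd_{n,d}$.
It is \emph{suitable for parity games} (\emph{SFPG}) if, whenever $\tau$ is a positional winning strategy of Even in a game graph with $n$ nodes and priorities up to $d$, some transition strategy is winning for the set of plays consistent with $\tau$.
\end{definition}

\begin{theorem}[Parys~\cite{Parys}]\label{thm:product}
Let $\Aa$ be an SFPG separator over $\Sigma_{n,d}$, and let $G$ be a game graph with $n$ nodes and priorities up to $d$.
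Then $G$ and $G\times\Aa$ have the same winner.
\end{theorem}

\begin{proof}
The winner of $G$ has a positional winning strategy $\tau$.
If the winner is Even, she wins the product by combining $\tau$ with a transition strategy that is winning for the plays consistent with $\tau$.
If it is Odd, then $\tau$ forces the word read by $\Aa$ into $\posodd_{n,d}$, where no run is accepting.
\end{proof}

\section{Register Automata}\label{sec:registers}

Put $\rn(n)=1+\floor{\log_2 n}$.
A state of the automaton $\Rr_{n,d}$ is a tuple $\seq{r_{\rn(n)},\dots,r_1}$ with $d\geq r_{\rn(n)}\geq\dots\geq r_1\geq1$, and $r_k$ is called the value of \emph{register} $k$.
Initially all values are $1$.
A transition reading an edge of priority $p$ begins with an \emph{update}, which replaces every $r_k$ by $\max(r_k,p)$.
It then does one of two things.
\begin{itemize}
\item It leaves the updated values as they are, and emits $1$.
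\item It \emph{resets} some register $k$, changing the updated state to\footnote{%
In~\cite{Parys} this tuple is printed without $r_1$, which is a misprint, as its length has to be $\rn(n)$.}
\[
\seq{r_{\rn(n)},\dots,r_{k+1},r_{k-1},\dots,r_1,1}.
\]
Thus $r_k$ is removed, and the values of the lower registers move up by one place.
If $r_k$ is even, the reset is \emph{even} and emits $2k$.
Otherwise it is \emph{odd} and emits $2k+1$.
\end{itemize}

\begin{definition}
For a run $\rho$, let $\bad(\rho)$ be the supremum of the numbers $m$ such that, for some odd $p$, some infix of $\rho$ emits $p$ exactly $m$ times and emits nothing higher.
\end{definition}

A run with finite $\bad(\rho)$ is accepting, because a rejecting run has a suffix that emits some odd priority infinitely often and nothing higher.

\begin{theorem}\label{thm:main}
The automaton $\Rr_{n,d}$ is a strong SFPG separator.
Moreover, it has a transition strategy $\sigma$, whose choices depend only on $n$ and on the priorities read, such that $\bad(\rho)\leq n-1$ for every run $\rho$ that follows $\sigma$ and reads a word from $\poseven_{n,d}$.
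\end{theorem}

This contains the main theorem of~\cite{Parys}, where the transition strategy is allowed to depend on the game graph, on Even's positional strategy, and on the nodes visited.

We first check that every run on a word from $\limsupodd_{n,d}$ is rejecting.
This is clear if the run has finitely many resets.
Otherwise, let $k$ be the highest register reset infinitely often, and let $p$ be the largest priority read infinitely often.
Pass to a suffix in which nothing above $p$ is read and no register above $k$ is reset.
There, the number of values exceeding $p$ in registers $1,\dots,k$ never grows, and while it is positive it drops at every reset of register $k$.
So eventually $r_k\leq p$ holds forever.
From then on, every occurrence of $p$ sets $r_k=p$, and this value stays until the next reset of register $k$, which is therefore odd.
Hence the largest priority emitted infinitely often is $2k+1$.

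It remains to construct $\sigma$ and prove the bound on $\bad(\rho)$.
Indeed, the bound makes $\sigma$ winning for all of $\poseven_{n,d}$, so that $\Rr_{n,d}$ is a strong SFPG separator.

Let $x=x_1x_2\dots$ be a finite or infinite sequence of numbers, and write $x[a..b]$ for its infix $x_a\dots x_b$.
A nonempty finite infix is \emph{odd} if its largest entry is odd.
An \emph{$m$-chain} is an infix that is a concatenation of $m$ odd infixes.

Notice that the sequence of priorities of a play from $\poseven_{n,d}$ contains no $n$-chain.
Otherwise, the play would be in the same node at two of the $n+1$ moments that delimit the pieces of the chain.
Between these moments it would go around a cycle whose largest priority is odd.
By repeating this cycle forever, Odd would defeat the positional winning strategy of Even.

\begin{definition}
A position $t$ of $x$ is a \emph{peak} if $x_t$ is even and there is a position $s<t$, called a \emph{witness} of $t$, such that $x_s$ is odd and $x_t=\max x[s..t]$.
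If $t_0<t_1<\cdots$ are all the peaks of $x$, then the \emph{derived sequence} $x'$ is given by
\[
x'_j=\max x[t_{j-1}..t_j]\qquad(j=1,2,\dots).
\]
It is empty if $x$ has fewer than two peaks.
\end{definition}

Whether $t$ is a peak depends only on $x[1..t]$, so peaks can be recognized as soon as they appear.

We now define $\sigma$.
It keeps, for every register $k$, a \emph{log} $x^{(k)}$, which is initially empty.
In every step, after the update, it \emph{visits} the registers $1,2,\dots$ in turn until it resets one of them.
A visit to register $k$ goes as follows:
\begin{itemize}
\item if $k\geq2$ and this register has never been visited before, reset it;
\item otherwise, append its value to $x^{(k)}$; if this creates a peak of $x^{(k)}$ and $k<\rn(n)$, go on to register $k+1$, and if not, reset register $k$.
\end{itemize}
Every step thus performs a reset.
It follows that register $1$ holds $1$ before every update, so $x^{(1)}$ is the sequence of priorities read.
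Observe also that a register is unaffected by the resets in steps in which it is not visited, since these steps reset lower registers.
Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\[
\begin{array}{r|cccccccccccc}
x^{(1)}&1&\underline{2}&3&1&\underline{2}&\underline{4}&1&\underline{2}&3&1&\underline{2}&\underline{4}\\
x^{(2)}&&\circ&&&3&\underline{4}&&\underline{4}&&&3&\underline{4}\\
x^{(3)}&&&&&&\circ&&4&&&&4\\\hline
\text{register reset}&1&2&1&1&2&3&1&3&1&1&2&3
\end{array}
\]
\caption{Twelve steps of $\sigma$ for $n=4$.
Peaks are underlined, and $\circ$ marks a first visit that is not logged.
The longest chains in the three logs have $3$, $1$, and $0$ pieces.}
\label{fig:example}
\end{figure}

The analysis of $\sigma$ rests on two lemmas.

\begin{lemma}\label{lem:halving}
Suppose that $x$ contains no $\ell$-chain, where $\ell\geq1$. Then
\begin{enumerate}
\item an infix of $x$ that contains no peak of $x$ has at most $\ell-1$ odd entries, and
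\item if $\ell\geq2$, then $x'$ contains no $\floor{\ell/2}$-chain.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:logs}
In every run following $\sigma$, and for every $k<\rn(n)$, the log $x^{(k+1)}$ is the derived sequence of $x^{(k)}$.
\end{lemma}

Let us see how they give Theorem~\ref{thm:main}.
Consider a run that follows $\sigma$ and reads a word from $\poseven_{n,d}$, and put $n_k=\floor{n/2^{k-1}}$.
We know that $x^{(1)}$ contains no $n$-chain.
By Lemma~\ref{lem:logs} and Point~2 of Lemma~\ref{lem:halving}, the log $x^{(k)}$ contains no $n_k$-chain, for every $k\leq\rn(n)$.
As $n_{\rn(n)}=1$, the last log has no odd entries, and hence no peaks.
Consequently, every peak in any log causes the reset of a higher register.

Priority $1$ is never emitted, so take $k\geq1$ and an infix of the run that emits nothing above $2k+1$.
No register above $k$ is reset in this infix, so no peak is appended to $x^{(k)}$.
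By Point~1 of Lemma~\ref{lem:halving}, at most $n_k-1$ odd entries are appended to $x^{(k)}$.
Every odd reset of register $k$ appends such an entry, except possibly at the first visit when $k\geq2$.
Thus $2k+1$ is emitted at most $n-1$ times if $k=1$, and at most $n_k\leq\floor{n/2}\leq n-1$ times if $k\geq2$.
This proves the theorem, and only the lemmas remain.

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
For Point~1, cut the infix just before each of its odd entries, and discard the part preceding the first of them.
Every piece begins with an odd entry.
If the largest entry of a piece were even, its position would be a peak.
So all pieces are odd, and there are fewer than $\ell$ of them.

For Point~2, suppose that $x'$ contains an $m$-chain, where $m=\floor{\ell/2}$.
Since $\max x'[a..b]=\max x[t_{a-1}..t_b]$, there are peaks $u_0<\dots<u_m$ of $x$ such that every infix $x[u_{i-1}..u_i]$ is odd.
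Let $s_i$ be a witness of $u_i$.
For $1\leq i\leq m$, consider a position $v$ of the largest entry of $x[u_{i-1}..u_i]$.
Being odd, $x_v$ is strictly greater than the even entries at $u_{i-1}$ and $u_i$, and hence than all entries of $x[s_{i-1}..u_{i-1}]$ and of $x[s_i..u_i]$.
It follows that $s_{i-1}<v<s_i$ and that $x_v=\max x[s_{i-1}..u_i]$.
So the infix $y_i$ lying strictly between the positions $s_{i-1}$ and $s_i$ is odd.
The single entries $x_{s_i}$ are odd as well, and therefore
\[
x_{s_0}\;y_1\;x_{s_1}\;y_2\;\cdots\;y_m\;x_{s_m}
\]
is a $(2m+1)$-chain in $x$.
This is impossible, as $2m+1\geq\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:logs}]
Register $k+1$ is visited exactly when a peak is appended to $x^{(k)}$, and all visits but the first are logged.
Let $a<b$ be two consecutive steps in which it is visited.
We need to show that the value $r$ appended to $x^{(k+1)}$ in step $b$ equals the largest entry $M$ appended to $x^{(k)}$ in steps $a,\dots,b$.

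Step $a$ resets a register above $k$, so it moves the value $z$ just appended to $x^{(k)}$ into register $k+1$.
From then until the visit in step $b$, register $k+1$ undergoes only updates.
Hence $r$ is the maximum of $z$ and of the priorities read in steps $a+1,\dots,b$.
After any of these priorities is read, register $k$ holds at least this priority until it is next logged, which happens in step $b$ at the latest.
Thus $r\leq M$.
Conversely, $z\leq r$, and every entry appended to $x^{(k)}$ in steps $a+1,\dots,b$ is at most the value of register $k+1$ at that moment, which is at most $r$.
Thus $M\leq r$.
\end{proof}

\section{Safety Register Automata}\label{sec:safety}

The safety automaton $\Ss_{n,d}$ of~\cite{Parys} adds to $\Rr_{n,d}$ a rejecting sink $\rej$ and counters $c_0,\dots,c_{\rn(n)}$ with values in $\{1,\dots,n\}$, all initially equal to $n$.
Counters of this kind go back to Bernet, Janin, and Walukiewicz~\cite{BJW}.
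When the simulated transition of $\Rr_{n,d}$ emits $p$, every counter $c_j$ with $2j+1<p$ is restored to $n$.
If $p=2k+1$, then in addition $c_k$ is decreased by one, unless $c_k=1$, in which case the automaton moves to $\rej$.

\begin{theorem}\label{thm:safety}
The automaton $\Ss_{n,d}$ is a strong SFPG separator, and a single transition strategy is winning for all of $\poseven_{n,d}$.
\end{theorem}

\begin{proof}
Until $\rej$ is reached, $n-c_k$ is the number of times that $2k+1$ has been emitted since the last higher priority, or since the start if there was none.
So the accepting runs of $\Ss_{n,d}$ are exactly the runs $\rho$ of $\Rr_{n,d}$ with $\bad(\rho)\leq n-1$, annotated with counter values.
Such runs $\rho$ are accepting, so by Theorem~\ref{thm:main} none of them reads a word from $\limsupodd_{n,d}$.
By the same theorem, $\sigma$ produces such a run on every word from $\poseven_{n,d}$.
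\end{proof}

By Theorems~\ref{thm:product} and~\ref{thm:safety}, a game $G$ has the same winner as the safety game $G\times\Ss_{n,d}$, which can be solved in time linear in its size.
The automaton $\Ss_{n,d}$ has at most $d^{\rn(n)}\cdot n^{\rn(n)+1}+1$ states, and at most $\rn(n)+1$ transitions for each state and letter.
We may assume that $d\leq2n^2$: among parallel edges, keep only the best one for the owner of their source, and then renumber the priorities, preserving their order and parity.
The running time is therefore $n^{O(\log n)}$.
The logs play no role in the algorithm; they serve only to show that Even can win the product.

\begin{remark}
The proof of Theorem~\ref{thm:main} gives two things beyond its statement.
First, the bound on $\bad(\rho)$ holds on every word whose sequence of priorities has no $n$-chain, whether or not the word is a path in a graph.
Second, the bound improves from register to register: for $k\geq2$, priority $2k+1$ is emitted at most $\floor{n/2^{k-1}}$ times without a higher priority in between.
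Non-reset transitions are never used.
One may thus drop these transitions together with $c_0$, and let $c_k$ range over only $\floor{n/2^{k-1}}+1$ values for $k\geq2$.
This lowers the number of counter valuations from $n^{\log_2 n+O(1)}$ to $n^{\frac12\log_2 n+O(1)}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJW}
Julien Bernet, David Janin, and Igor Walukiewicz.
Permissive strategies: From parity games to safety games.
\emph{RAIRO Theoretical Informatics and Applications}, 36(3):261--275, 2002.

\bibitem{toolbox}
Miko{\l}aj Boja\'nczyk and Wojciech Czerwi\'nski.
An automata toolbox.
Lecture notes, University of Warsaw, 2018.

\bibitem{calude}
Cristian~S. Calude, Sanjay Jain, Bakhadyr Khoussainov, Wei Li, and Frank Stephan.
Deciding parity games in quasipolynomial time.
In \emph{STOC 2017}, pages 252--263.

\bibitem{CFGO}
Thomas Colcombet, Nathana\"el Fijalkow, Pawe{\l} Gawrychowski, and Pierre Ohlmann.
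The theory of universal graphs for infinite duration games.
arXiv:2104.05262, 2021.

\bibitem{lower-bound}
Wojciech Czerwi\'nski, Laure Daviaud, Nathana\"el Fijalkow, Marcin Jurdzi\'nski, Ranko Lazi\'c, and Pawe{\l} Parys.
Universal trees grow inside separating automata: Quasi-polynomial lower bounds for parity games.
In \emph{SODA 2019}, pages 2333--2349. arXiv:1807.10546.

\bibitem{strahler}
Laure Daviaud, Marcin Jurdzi\'nski, and K.~S. Thejaswini.
The Strahler number of a parity game.
In \emph{ICALP 2020}. arXiv:2003.08627.

\bibitem{EJ}
E.~Allen Emerson and Charanjit~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, pages 368--377.

\bibitem{GIJ}
Hugo Gimbert and Rasmus Ibsen-Jensen.
A short proof of correctness of the quasi-polynomial time algorithm for parity games.
arXiv:1702.01953, 2017.

\bibitem{JC}
Somesh Jha and Prasad Chalasani.
Polynomially many queries suffice for black-box nested fixpoint evaluation.
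arXiv:2612.42286, 2026.

\bibitem{JL}
Marcin Jurdzi\'nski and Ranko Lazi\'c.
Succinct progress measures for solving parity games.
In \emph{LICS 2017}, pages 1--9. arXiv:1702.05051.

\bibitem{Lehtinen}
Karoliina Lehtinen.
A modal $\mu$ perspective on solving parity games in quasi-polynomial time.
In \emph{LICS 2018}, pages 639--648.

\bibitem{LB}
Karoliina Lehtinen and Udi Boker.
Register games.
\emph{Logical Methods in Computer Science}, 16(2):6:1--6:25, 2020. arXiv:1902.10654.

\bibitem{Mostowski}
Andrzej~W. Mostowski.
Games with forbidden positions.
Technical Report 78, Uniwersytet Gda\'nski, 1991.

\bibitem{Parys}
Pawe{\l} Parys.
Parity games: Another view on Lehtinen's algorithm.
In \emph{CSL 2020}, volume 152 of \emph{LIPIcs}, pages 32:1--32:15. arXiv:1910.03919, 2019.

\end{thebibliography}

\end{document}
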